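# Bit-Mixing Coding without Randomness

Claude

*Autonomous unpublished manuscript*

## Abstract

*In a wireless network with $N$ possible node IDs and maximum degree $k$, every node wants to send a $d$-bit data item to all its neighbors. Randomized bit-mixing coding does this over the OR channel at a constant medium utilization rate, but it can fail. Known protocols that never fail use $\Omega(k^2)$ slots.*

*This paper removes the quadratic barrier for networks with symmetric links. For every fixed $\theta>0$ and $k\ge N^\theta$, we give a deterministic protocol that takes $O(k(d+\log N))$ slots in every topology, with no prior knowledge of the neighbors. For $k\le N^{1-\theta}$ this is optimal even among randomized protocols. For arbitrary $k$, the same bound holds after a one-time setup of $k\,\mathrm{polylog}\,N$ slots. We also prove that for $k\le\sqrt N$, the deterministic complexity of maximal independent set on this channel is $k$, up to a polylogarithmic factor.*

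## 1 Introduction

**Background and motivation.** In *all-to-neighbors communication*, also called local broadcast, each node must learn the ID and the $d$-bit data item of each of its at most $k$ neighbors. A protocol that takes $T$ one-bit slots has *medium utilization rate* $\mathbf R=kd/T$.

Bondorf, Chen, Scarlett, Yu and Zhao [1] introduced *bit-mixing coding* (BMC) for this task. Each sender picks a random *masking string*, which specifies a sparse set of slots, and places an erasure-coded item in those slots. BMC achieves $\mathbf R=\Theta(1)$ for items of polylogarithmic size. It fails, however, when neighbors happen to pick masking strings that overlap too much.

**The quadratic barrier.** The classical way to rule out failure is a superimposed code that works for every possible set of neighbors [7]. Such a code has length $\Omega(k^2\log N/\log k)$ for $k\le\sqrt N$ [8]. For short items, $\mathbf R$ then drops to about $1/k$.

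This lower bound assumes one-way communication. With symmetric links, receivers can answer, but their answers collide too. Each sender has up to $k$ receivers, which do not know who the sender is and which prefer different schedules. Even with interaction, the best published deterministic bounds are quadratic in $k$ [3].

**The goal.** Can a protocol that never fails be as fast as a randomized one? Consider the center of a star with $k$ leaves. It must distinguish $\binom{N-1}{k}2^{kd}$ inputs, and it hears one bit per slot. Hence any protocol that succeeds with probability at least $1/2$ needs

$$T\ \ge\ kd+k\log\tfrac{N-1}{k}-1. \tag{1}$$

We aim to meet this bound deterministically.

**Our results.** All our protocols are deterministic and succeed in every topology. Their running times do not depend on the network diameter.

* For every $k$, a one-time setup of $k\,\mathrm{polylog}\,N$ slots lets every later all-to-neighbors communication run in $O(k(d+\log N))$ slots (Theorem 1). Thus $\mathbf R=\Theta(1)$ for items of polylogarithmic size, even when the setup is counted.
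* For $k\ge N^\theta$, the whole protocol, including setup, takes $O(k(d+\log N))$ slots (Theorem 2). This matches (1) whenever $k\le N^{1-\theta}$ or $d\ge\log N$.
* A maximal independent set (MIS) can be computed in $k\,\mathrm{polylog}\,N$ slots, and every deterministic protocol needs $\Omega(\min\{k,\sqrt N\})$ slots (Theorems 3 and 4). Randomized protocols need only $\mathrm{polylog}\,N$ slots [6].

So at polynomial degree, randomness gives no asymptotic advantage for communication, while it gives an exponential advantage for MIS.

**Roadmap.** Section 2 reviews earlier work, and Section 3 explains the design. Section 4 states the model. Section 5 derives the main theorems from two claims about masking strings, which Section 6 proves. Section 7 treats MIS, and Section 8 concludes.

## 2 Related Work

**Randomized protocols.** A network of OR channels is known in distributed computing as the *beeping model* [5]. Davies [2] gives a randomized protocol for $O(\log N)$-bit items that takes $O(k\log N)$ slots, and proves a matching lower bound. Like BMC, his protocol tolerates noise and needs no answers from receivers. Ours needs a noiseless channel and uses such answers. Our data phase is that of [1]. The new part is how the masking strings are chosen.

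**Deterministic protocols.** Beauquier et al. [4] compute an MIS in $O(k^3+k^2\log N)$ slots. The closest work is by Garncarek, Kowalski, Kutten and Mosteiro [3]. They obtain $O(dk^2\log N)$ for local broadcast, and $k^2\,\mathrm{polylog}\,N$ for neighbor discovery, network decomposition and MIS. They also observe that the known deterministic algorithms are all polynomial in $k$. We reduce the dependence on $k$ to linear, and prove that it cannot be reduced further for MIS.

**Group testing.** Lemma 2 is a standard random construction, closely related to selectors [10] and list-disjunct matrices [11]. Repeatedly halving the number of contenders goes back to Komlós and Greenberg [9], and [3] combines selectors with handshakes. Lemma 3 builds on these ideas. Its links carry single bits without headers, which our tight bound requires.

**Derandomization.** Lemma 4 implements the clustering algorithm of Rozhoň and Ghaffari [12] without knowledge of neighbors. Lemma 5 is the known method of conditional expectations over clusters [14, 15]. Lemma 6 reduces the number of seeds in the spirit of Newman [18]. Lemma 7 follows Awerbuch et al. [13], and Lemma 8 is the weighted majority argument of Littlestone and Warmuth [17]. Theorem 3 derandomizes Luby's algorithm [16]. The adversary in Theorem 4 is in the spirit of the independence-oracle lower bounds of Karp, Upfal and Wigderson [19].

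## 3 Overview of the Design

### 3.1 Short Lists Are Cheap

A fixed code of length $O(k\log N)$ cannot identify all the neighbors of a node. It can, however, give each node a list of $O(k)$ *candidates* that contains them.

Now suppose the masking strings are generated from a seed that a whole neighborhood shares. A node can check, without any communication, whether a seed keeps the collisions among its candidates low. Most seeds do. Under such a seed, the node can discard its false candidates and then receive data. So the task reduces to agreeing on seeds.

### 3.2 Central Challenge in Agreeing on a Seed

The nodes must agree before they know their neighbors. We first show that each node can obtain a collision-free link to *one* neighbor in $O(k\log N)$ slots. Such links suffice to form clusters and compute sums in them. This gives a setup of $k\,\mathrm{polylog}\,N$ slots.

The tight bound is more delicate. A seed has $\Theta(\log N)$ bits, and letting all nodes send one bit costs $\Theta(k)$ slots. Hence most nodes can send only $O(1)$ bits per seed bit. We therefore hold an *election* for each seed bit. Every node sends a single bit up a tree of constant depth. The roots are sparse enough to compute exact sums cheaply. Weighted majorities ensure that every node wins a constant fraction of the elections, which is enough to eliminate all its bad seeds.

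## 4 Physical Layer Assumptions

The network is an undirected graph $G=(V,E)$ of maximum degree at most $k$, where $1\le k<N$. Nodes have distinct IDs in $\{0,\dots,N-1\}$. By rounding up, we assume $N=2^\ell$ with $\ell\ge2$. Logarithms are to base 2. We write $\Gamma[v]$ for the set consisting of $v$ and its neighbors.

Each node initially knows only $N$, $k$, $d$, its ID and its item. All nodes start together. In each slot a node either *signals* or stays silent, and $v$ learns whether some node of $\Gamma[v]$ signalled. If so, the slot is *busy* at $v$. A signalling node thus learns nothing, so half-duplex radios suffice.

The channel is noiseless. We count slots and do not count local computation. As in [1], the protocol contains hardcoded tables that do not depend on the topology.

## 5 Encoding and Decoding

### 5.1 Low Collision Assignments

**Definition 1.** A *$(q,w)$ masking string* is a vector $\lambda\in[q]^w$. It is sent in $w$ *frames* of $q$ slots, by signalling in slot $\lambda[j]$ of frame $j$. Given a list of entries, each with a masking string, frame $j$ is *private* for an entry if no other entry uses the same slot in that frame.

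**Definition 2.** A *$(q,w)$ assignment* gives $(q,w)$ masking strings to some of the nodes, each of which knows its own string. It *serves* $v$ if the following hold:

1. Every node of $\Gamma[v]$ has a string.
2. Node $v$ knows a list of entries (ID, string) that includes the true entries of all nodes of $\Gamma[v]$.
3. Every entry has at least $w/2$ private frames in this list.

### 5.2 Encoding and Decoding Data Items

**Lemma 1.** *Given a $(q,w)$ assignment, within $q(2d+5w)$ slots every served node learns exactly the IDs and items of its neighbors.*

*Proof.* First, all nodes that have strings send them. All slots of a true entry are busy. A false entry has a private frame, and its slot in that frame is idle. So a served node identifies its true entries.

Let $B=2\lceil d/w\rceil+2$, and consider words of $w$ symbols with $B$ bits each. A word agrees in at least $w/2$ positions with at most $2^w2^{Bw/2}$ words. Greedy selection therefore gives at least $2^{w(B/2-1)}\ge2^d$ codewords, any two of which agree in fewer than $w/2$ positions.

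Replace each slot by a block of $B$ slots. Each node encodes its item, and sends the $j$-th symbol in its block of frame $j$. A served node reads at least $w/2$ symbols of each neighbor without interference, and these determine the item. The total time is $qw(1+B)\le q(2d+5w)$. ∎

### 5.3 Provable Guarantees

Section 6 proves the following two claims. In both, $q=O(k)$ and $w=O(\ell)$.

**Claim 1.** In $k\,\ell^{O(1)}$ slots, the nodes can compute one assignment that serves every node.

**Claim 2.** Fix $\theta>0$ and let $k\ge N^\theta$. In $O(k\ell)$ slots, the nodes can compute $O(1)$ assignments such that every node is served by at least one, and knows such an assignment. The constants depend only on $\theta$.

Applying Lemma 1 to each assignment gives the main theorems.

**Theorem 1.** *In every network, after a deterministic setup of $k\,(\log N)^{O(1)}$ slots, each all-to-neighbors communication can be completed without error in $O(k(d+\log N))$ slots.*

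**Theorem 2.** *Fix $\theta>0$. For $k\ge N^\theta$, a deterministic protocol completes all-to-neighbors communication without error in every network, in $O_\theta(k(d+\log N))$ slots including setup.*

## 6 Finding Low Collision Assignments

Sections 6.1 to 6.3 develop three tools: candidate lists, private links and clusters. Section 6.4 proves Claim 1, and Section 6.5 proves Claim 2.

### 6.1 A Fixed Code

Fix $0<\varepsilon<1$. In a list of masking strings with $s$ frames, call an entry *jammed* if more than $\varepsilon s$ frames are not private for it. Let $c_\varepsilon=2^{1+\lceil12/\varepsilon\rceil}$.

**Lemma 2.** *Let $|U|\ge2$, $m\ge1$ and $s\ge3\log|U|$. There are $(c_\varepsilon m,s)$ masking strings $h_m(u)$, $u\in U$, with the following property. Suppose a node hears the superposition of the strings of a set $T\subseteq U$. Let its* list *$L\supseteq T$ consist of all $u$ whose slots are all busy. If $|T|\le m$, then:*

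1. *$|L|\le2m$;*
2. *fewer than $m/2$ members of $L$ are jammed in $L$;*
3. *every member of $L$ that is not jammed belongs to $T$.*

*Proof.* Choose all symbols independently and uniformly. We show that, with positive probability, every $S\subseteq U$ with $|S|\le2m$ has fewer than $m/2$ jammed members.

Order $S$. Call a pair $(u,j)$ a *repeat* if an earlier member uses the same slot as $u$ in frame $j$. A slot shared by $x\ge2$ members produces $x-1\ge x/2$ repeats. So at least $m/2$ jammed members would produce more than $\varepsilon sm/4$ repeats.

Given all earlier choices, a pair is a repeat with probability at most $2/c_\varepsilon\le2^{-12/\varepsilon}$. There are at most $2^{2ms}$ sets of pairs. Hence $S$ fails with probability at most $2^{2ms}2^{-3ms}=2^{-ms}$. There are at most $|U|^{2m}<2^{ms}$ nonempty sets $S$, so a suitable choice exists.

If $L\setminus T$ had $\lceil m/2\rceil$ members, then together with $T$ they would form a set of size at most $2m$ in which they are all jammed. This proves (1), and (2) follows by taking $S=L$. A member that is not jammed has a busy slot that no other member of $L\supseteq T$ uses, which proves (3). ∎

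Unless stated otherwise, we use $\varepsilon=1/8$ and $s=6\ell$, and $U$ is the set of IDs.

### 6.2 Private Links

**Lemma 3.** *Fix $\varepsilon\le1/8$ and let $s\ge6\ell$. Let $A,B\subseteq V$ be disjoint, with each node knowing its membership. There is a procedure $\mathrm{Link}(A,B)$, taking $O_\varepsilon(ks)$ slots, with the following result.*

1. *Every $u\in A$ that has a neighbor in $B$ obtains exactly one such neighbor as its* parent. *The other nodes of $A$ learn that they have no parent.*
2. *The parent knows the ID of $u$, and both know a set $P(u)\subseteq[s]$ with $|P(u)|\ge(1-\varepsilon)s$.*
3. *Afterwards, for any given $j\in[s]$, all $u$ with $j\in P(u)$ can exchange one bit in each direction with their parents, in $O_\varepsilon(k)$ slots in total.*

*Proof.* Give each ID $z$ a word $C(z)\in\{0,1\}^s$, such that any two words differ in more than $s/4$ positions. Greedy selection achieves this, since a Hamming ball of radius $s/4$ has at most $2^{0.82s}$ points and $0.18s\ge\ell$.

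Initially all nodes of $A$ are *active*. We run stages $m=m_0,m_0/2,\dots,1$, where $m_0$ is the least power of two that is at least $k$. At the start of stage $m$, every node of $B$ will have at most $m$ active neighbors. Each stage has three steps.

*Step 1: identification.* Active nodes send their strings $h_m$. Each $z\in B$ forms its list $L_z$ and *claims* every member that is not jammed. By Lemma 2, every claimed node is an active neighbor of $z$, and fewer than $m/2$ active neighbors of $z$ are left unclaimed by $z$. For a claimed $u$, let $P_z(u)$ be the set of its private frames in $L_z$.

From now on, the two sides transmit in separate frames. In a frame with index $j$, node $u$ uses only slot $h_m(u)[j]$. Node $z$ uses that slot *on behalf of $u$* only if it claims $u$ and $j\in P_z(u)$. Two properties follow.

* (a) If $j\in P_z(u)$, then a signal from $A$ that $z$ hears in this slot comes from $u$. This holds because all active neighbors of $z$ lie in $L_z$.
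* (b) A signal from $B$ that an active $u$ hears in its own slot was sent on behalf of $u$. Indeed, suppose a neighbor $z$ sent it on behalf of $u'$. Then $u\in L_z$, and $u'$ is the only member of $L_z$ that uses this slot. So $u'=u$.

Property (b) is where the symmetry of the links is needed.

*Step 2: choosing one parent.* For each $j=1,\dots,s$, use two frames with index $j$. In the first, every remaining claimant $z$ of $u$ with $j\in P_z(u)$ and $C(z)_j=1$ signals on behalf of $u$. In the second, $u$ echoes what it heard. A claimant with $j\in P_z(u)$ and $C(z)_j=0$ withdraws its claim on $u$ if it hears the echo.

By (a) and (b), a claimant withdraws only when another claimant of $u$ has signalled, and that claimant does not withdraw at this index. So if $u$ was claimed, at least one claimant remains.

For any two claimants $z,z'$, we have $|P_z(u)\cap P_{z'}(u)|\ge3s/4$. Their words therefore differ at some index in this intersection, and they cannot both survive that index. Hence exactly one claimant remains.

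*Step 3: confirmation.* For each $j\in P_z(u)$, the remaining claimant $z$ signals on behalf of $u$. Node $u$ thereby learns $P(u):=P_z(u)$. It becomes inactive at the end of the stage.

Every claimed node becomes inactive, so each node of $B$ is left with fewer than $m/2$ active neighbors. After stage $1$ it has none. Stage $m$ takes $O(c_\varepsilon ms)$ slots, and the values of $m$ sum to $O(k)$. This proves (1) and (2).

For (3), use two frames with index $j$ for each stage, one per direction. Only the pairs linked in that stage take part. Properties (a) and (b) still hold, and the total number of slots is $O(c_\varepsilon k)$. ∎

By cycling through all $j$, each link can carry $b$ bits in $O(k(b+s))$ slots.

### 6.3 Clusters

**Lemma 4.** *Let $X\subseteq V$ and $0<\delta\le1/2$. In $O(k\ell^7/\delta^2)$ slots, the nodes can group at least $(1-\delta)|X|$ nodes of $X$ into clusters, with distinct clusters at distance at least $3$ in $G$. Afterwards, all clusters in parallel can sum $b$-bit integers held by their members and their members' neighbors, and announce the sum to those nodes, in $O(k(b+\ell)\ell^3/\delta)$ slots.*

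*Proof.* We run the process of [12] using only Link. Initially every node of $X$ is *alive* and forms a cluster labelled by its ID. There are $\ell$ phases. In phase $i$, a cluster and its members are *blue* if bit $i$ of its label is $0$, and *red* otherwise. Each phase repeats the following step $\lceil\ell^2/\delta\rceil$ times.

1. Run $\mathrm{Link}(V\setminus\mathrm{Blue},\mathrm{Blue})$, and let $Y$ be the set of nodes that obtain a parent. Then run $\mathrm{Link}(\mathrm{Red}\setminus Y,Y)$.
2. Every red node within distance $2$ of a blue node now has a path of at most two links to a blue node. It *applies* to that node's cluster.
3. A blue cluster $Q$ with more than $(\delta/\ell)|Q|$ applicants accepts them all. Otherwise all its applicants die and leave their clusters.

*Correctness.* Since $(1+\delta/\ell)^{\ell^2/\delta}\ge N$, every blue cluster fails to grow in some step of the phase. In that step, every red node within distance $2$ of it applies somewhere, and so turns blue or dies. No red node is within distance $2$ of the cluster for the rest of the phase.

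Each blue cluster thus kills at most once per phase. The blue clusters are disjoint, so at most $(\delta/\ell)|X|$ nodes die per phase.

We claim that after phase $i$, alive nodes within distance $2$ have labels that agree in the first $i$ bits. By induction, joining a cluster in phase $i$ does not change the first $i-1$ bits of a node's label. At the end of the phase no red node is within distance $2$ of a blue one, which gives agreement in bit $i$. After phase $\ell$, distinct clusters are therefore at distance at least $3$.

Finally, let $X'$ be the set of alive nodes, and run $\mathrm{Link}(V\setminus X',X')$ to attach the neighbors.

*Communication.* Each node of $X$ has an initial *copy*, and every node gets a new copy in each call where it obtains a parent. An alive node holds its membership through one copy: the initial one, or the one through which it was last accepted.

In any call, a parent attaches all its children to a single copy of itself. In the second call of a step, this is its copy from the first call. Otherwise it is its membership copy. The copies form a forest with one tree per label. Nodes keep relaying for all their copies, even after they leave a cluster or die.

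To compute sums, go through the calls in reverse order and send subtotals over their links. To announce a result, go through the calls in forward order. There are $O(\ell^3/\delta)$ calls, which gives the stated cost of a sum. Each of the $O(\ell^3/\delta)$ steps needs $O(1)$ sums and announcements of $O(\ell)$ bits. ∎

### 6.4 Arbitrary Degree

Apply Lemma 4 with $\delta=1/2$ repeatedly to the nodes not yet clustered. After $\ell+1$ applications, every node is in a cluster. Call the index of the application the *color* of the cluster and of its members. For each color, at most one cluster meets $\Gamma[v]$, and $v$ knows whether one does.

**Lemma 5.** *Give each cluster an independent uniform seed of $a$ bits. Suppose each node $v$ knows an integer-valued function $\varphi_v$ of the seeds of the clusters that meet $\Gamma[v]$, with $|\varphi_v|\le2^a$. In $k\,(a\ell)^{O(1)}$ slots, the nodes can fix the seeds so that*
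$$\sum_v\varphi_v\le\mathbb E\sum_v\varphi_v .$$
*Each $v$ learns the seeds of the clusters that meet $\Gamma[v]$.*

*Proof.* Fix the seeds color by color and bit by bit. For the next bit of a cluster, each member and each neighbor computes the conditional expectation of its function under both values. These are multiples of $2^{-a(\ell+1)}$, so they have $O(a\ell)$ bits. The cluster computes both sums by Lemma 4 and chooses the value with the smaller sum.

No function depends on two clusters of the same color. Hence the simultaneous choices do not increase the total conditional expectation. ∎

**Proof of Claim 1.** Use Lemma 2 with $m=k+1$ on the set of pairs (ID, color), which has size at most $N^2$. Every node sends the string of its own pair. Node $v$ forms its list and deletes the pairs whose color does not occur in $\Gamma[v]$. The remaining list $L_v$ contains the pairs of all nodes of $\Gamma[v]$, and $|L_v|\le2(k+1)\le 2N$.

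Let $q$ be the least power of two with $q\ge16(k+1)$, and let $w=8\ell$. A cluster's seed describes $w$ independent uniform affine maps $\mathbb F_2^{\ell}\to\mathbb F_2^{\log q}$. A node's masking string consists of the values of its cluster's maps at its ID.

Node $v$ gives the entry $(u,c)\in L_v$ the string obtained from the cluster of color $c$ that meets $\Gamma[v]$. For a true entry, this is the string of $u$. Two distinct entries share a slot in a given frame with probability $1/q$, and the frames are independent.

For $e\in L_v$, let $X_{v,e,j}$ be the number of other entries that share its slot in frame $j$. Then $\mathbb E X_{v,e,j}\le1/8$. Define
$$\varphi_v=\sum_{e\in L_v}\ \prod_{j=1}^w(1+X_{v,e,j}).$$
Lemma 5, with $a=O(\ell^3)$, finds seeds for which
$$\sum_v\varphi_v\le2N^2(9/8)^w\le2^{1+3.4\ell}\le2^{w/2}.$$
An entry with more than $w/2$ non-private frames would alone contribute more than $2^{w/2}$. So every node is served. ∎

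### 6.5 Polynomial Degree

In this subsection, constants may depend on $\theta$. Let
$$t=\lceil4/\theta\rceil,\qquad\kappa=\lceil N^{1/t}\rceil\ge2 .$$
Since $k\ge N^\theta$, we have $\kappa^3\ell^7=O(k)$.

**Few bad seeds.** Given a table of masking strings $g_\sigma(u)$, call a seed $\sigma$ *bad* for a set $L$ of IDs if some $u\in L$ has fewer than $w/2$ private frames among the strings $(g_\sigma(u'))_{u'\in L}$. The next lemma bounds the number of bad seeds independently of the seed length.

**Lemma 6.** *For any $s\ge1$, let $q=32(k+1)$ and $w=s+\ell+2$. There is a table of $(q,w)$ masking strings $g_\sigma(u)$, $\sigma\in\{0,1\}^s$, such that every set of at most $2(k+1)$ IDs has fewer than $N$ bad seeds.*

*Proof.* Choose the table uniformly at random, and fix $L$. For $u\in L$, each frame is non-private independently with probability at most $1/16$. So a seed is bad with probability at most $N\cdot2^w16^{-w/2}=2^{-s}/4$.

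Different seeds are bad independently. Hence at least $N$ seeds are bad with probability at most $2^{sN}(2^{-s}/4)^N=4^{-N}$. There are at most $2^N$ sets $L$. ∎

**Sparse centers.** To *flood to radius $\rho$*, some nodes signal, and for $\rho-1$ further slots every node that has seen a busy slot signals. Each node then knows whether an initiator lies within distance $\rho$.

**Lemma 7.** *There are constants $r_0,\dots,r_{t-1}$ such that, in $O(\kappa\ell)$ slots, the nodes can compute sets $W_0,\dots,W_{t-1}$ with the following properties. Write $\rho_i=2r_i+2$.*

1. *Every node is within distance $r_i$ of $W_i$ for some $i$.*
2. *Every node of $W_i$ has at most $2\kappa$ nodes of $W_i$ within distance $\rho_i$.*

*Proof.* Let $Z_0=V$ and $r_0=0$. Given $Z_i$, its nodes send their strings $h_\kappa$, flooding each slot to radius $\rho_i$. A node of $Z_i$ joins $W_i$ if its list has at most $2\kappa$ members. This gives (2). Call the other nodes of $Z_i$ *crowded*. By Lemma 2, a crowded node has more than $\kappa$ nodes of $Z_i$ within distance $\rho_i$.

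We now thin out the crowded nodes. Write IDs with $t$ digits in base $\kappa$. For each digit position, go through the values $0,\dots,\kappa-1$ in order. The surviving nodes with the current value flood to radius $2\rho_i$. A surviving node with a larger digit drops out if the flood reaches it.

After one position is processed, survivors within distance $2\rho_i$ agree in that digit. Each node that dropped out at this position is within distance $2\rho_i$ of a survivor. So the final survivors $Z_{i+1}$ are more than $2\rho_i$ apart, and every crowded node is within distance $2t\rho_i$ of one. Set $r_{i+1}=r_i+2t\rho_i$.

A node within distance $r_i$ of $Z_i$ is now within distance $r_i$ of $W_i$, or within distance $r_{i+1}$ of $Z_{i+1}$. The balls of radius $\rho_i$ around the nodes of $Z_{i+1}$ are disjoint, so $|Z_{i+1}|\le|Z_i|/(\kappa+1)$. Hence $Z_t$ is empty, which proves (1). ∎

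**Weighted majorities.** Consider a sequence of elections, each with a one-bit *outcome*, and a *committee* of at most $N$ members. In each election, one bit is recorded for each member. A bit *wins* if it equals the outcome. A member whose recorded bit has won $x$ earlier elections has weight $2^{-x}$. The committee's *majority* is a bit that carries at least half of the total weight, with ties going to $0$. The outcome need not be the majority.

**Lemma 8.** *If the majority wins $a$ elections, then the recorded bit of every member wins at least $0.4a-\ell$ elections.*

*Proof.* The total weight starts at most $N$ and never increases. Whenever the majority wins, it is multiplied by at most $3/4$. So a member with $x$ wins satisfies $2^{-x}\le N(3/4)^a$, and $\log(4/3)>0.4$. ∎

**Proof of Claim 2.** First, all nodes send their strings $h_{k+1}$. Each $v$ obtains a list $L_v\supseteq\Gamma[v]$ of at most $2(k+1)$ IDs. The nodes then compute the sets of Lemma 7.

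Let $H_i$ be the graph on $W_i$ that joins nodes at distance at most $\rho_i$ in $G$. Its degree is at most $2\kappa$. One slot of the OR channel on $H_i$ is simulated by one flood in $G$, so Lemma 4 applies to $H_i$.

Apply it $t+1$ times with $\delta=1/\kappa$, each time to the nodes of $W_i$ not yet clustered. No node remains, since $N\kappa^{-(t+1)}<1$. This takes $O(\kappa^3\ell^7)=O(k)$ slots. Over all $i$ there are $t(t+1)$ applications, and we build one assignment for each.

*Voters.* Fix an application, on $H_i$, and let $r=r_i$. Call the nodes that it clusters *centers*, and the nodes within distance $r$ of a center *voters*. By Lemma 7(1), every node is a voter in some application. It suffices to serve all voters. Set
$$\varepsilon=0.4^{\,r+2}/4,\qquad s=\lceil2\ell/\varepsilon\rceil .$$

Use $r$ calls of Link with these parameters to grow a breadth-first forest from the centers. In each call, $B$ is the last layer and $A$ is the set of nodes not yet reached. The forest consists exactly of the voters.

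Centers of different clusters are not adjacent in $H_i$, so they are more than $2r+2$ apart in $G$. Hence any node is within distance $r+1$ of at most one cluster. Each cluster can therefore announce a bit, without interference, by flooding to radius $r+1$ if the bit is $1$. One preliminary flood tells the nodes whether they are in range. The announcement reaches every voter in the cluster's trees, and all neighbors of those voters.

*Elections.* Take the table of Lemma 6. Each cluster chooses its seed $\sigma\in\{0,1\}^s$ one bit at a time. Election $j$ proceeds as follows.

1. Each voter $v$ considers the seeds that are bad for $L_v$ and begin with $\sigma_1\cdots\sigma_{j-1}$. Its *preference* is a value of the next bit that at most half of these seeds have.
2. The layers of the forest are processed from the deepest upward. The committee of $v$ consists of $v$ and its children. The bit recorded for $v$ is its preference. The bit recorded for a child $u$ is the ballot of $u$ if $j\in P(u)$, and $0$ otherwise. The *ballot* of $v$ is the majority of its committee. It is sent to the parent by Lemma 3(3), with index $j$.
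3. The committee of a cluster consists of its centers, with their ballots as recorded bits. The cluster computes the majority by two sums in $H_i$. This majority is the outcome $\sigma_j$, and the cluster announces it.

Every voter hears every outcome, so it can maintain the weights of its committee. At the end, each node $u$ within distance $r+1$ of the cluster takes the masking string $g_\sigma(u)$.

*Correctness.* The cluster's majority wins all $s$ elections. A recorded bit differs from the true ballot or preference in at most $\varepsilon s$ elections. So by Lemma 8, if a committee's majority wins $a$ elections, then each member's true ballot or preference wins at least $0.4a-(\ell+\varepsilon s)$.

Apply this to the cluster's committee, and then to each committee on the tree path from a center down to a voter $v$. There are at most $r+2$ applications. Hence the preference of $v$ wins at least
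$$0.4^{\,r+2}s-2(\ell+\varepsilon s)=2\varepsilon s-2\ell\ge2\ell$$
elections.

Each such win at least halves the number of bad seeds for $L_v$ that extend the current prefix, and no election increases this number. It starts below $N=2^\ell$, so it ends at $0$. Thus $\sigma$ is not bad for $L_v$. All nodes of $\Gamma[v]$ use $\sigma$, so $v$ is served.

*Time.* We have $r=O(1)$ and $s=O(\ell)$. Building the forest takes $O(k\ell)$ slots. In one election, step 2 takes $O(k)$ slots. The weights have $O(\ell)$ bits, so step 3 takes $O(\kappa^2\ell^4)=O(k)$ slots. The total is $O(k\ell)$, and the assignment has $q=O(k)$ and $w=O(\ell)$. ∎

## 7 Maximal Independent Set

In the MIS problem, each node outputs only whether it belongs to the set. So the counting bound (1) does not apply. We show that linear dependence on $k$ is nevertheless both sufficient and necessary.

### 7.1 Upper Bound

**Theorem 3.** *An MIS can be computed deterministically in $k\,(\log N)^{O(1)}$ slots.*

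*Proof.* After Section 6.4 and Lemma 1, nodes know their neighbors' IDs and colors, and can exchange status information. Below, adjacency $\sim$ and degrees refer to the graph of undecided nodes.

Let $D$ run through the powers of two, from the least one that is at least $k$ down to $1$. We maintain that all degrees are at most $D$. Call a node *heavy* if its degree exceeds $D/2$.

In one iteration, each cluster's seed describes a uniform affine map $\mathbb F_2^\ell\to\mathbb F_2^{\log(4D)}$. Let $x_u=1$ if the map of $u$'s cluster sends $u$ to zero, and $x_u=0$ otherwise. These variables are pairwise independent with mean $p=1/(4D)$. A node $u$ joins the MIS if $x_u=1$ and $x_y=0$ for all $y\sim u$. It and its neighbors then become decided.

For a heavy node $v$, define
$$\psi_v=\sum_{u\sim v}x_u\Big(1-\sum_{u'\sim v,\ u'\ne u}x_{u'}-\sum_{y\sim u}x_y\Big).$$
We always have $\psi_v\le1$, and $\psi_v>0$ only if a neighbor of $v$ joins. Also,
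$$\mathbb E\psi_v\ge(D/2)\,p\,(1-2Dp)=1/16 .$$

In $\sum_v\psi_v$, assign the terms $x_u$ and $x_ux_{u'}$ to $v$. Assign the terms $x_ux_y$ to $u$, which knows its number of heavy neighbors. Lemma 5, applied to the negated sum, finds seeds that decide at least $1/16$ of the heavy nodes.

After $O(\ell)$ iterations no heavy node remains, and we halve $D$. After $D=1$, the undecided nodes are isolated, and they all join. ∎

### 7.2 Lower Bound

**Theorem 4.** *Let $a=\min\{\lfloor k/3\rfloor,\lfloor\sqrt N\rfloor\}\ge2$. Every deterministic MIS protocol needs at least $a/2$ slots in some network of maximum degree at most $k$.*

*Proof.* Suppose a protocol always finishes within $T<a/2$ slots. Extend it arbitrarily to histories that cannot occur under the degree bound.

We build graphs $G_0\subseteq\dots\subseteq G_T$ on $a^2$ nodes, and sets $F_0\supseteq\dots\supseteq F_T$ of *free* nodes. The invariant is that $F_j$ is independent in $G_j$, and adding any edges inside $F_j$ changes no node's observations in the first $j$ slots. Initially there are no edges and all nodes are free.

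By the invariant, the set $S$ of free nodes that signal in slot $j+1$ is already determined. There are two cases.

* If $|S|<a$, remove $S$ from the free set and add no edges. The remaining free nodes are silent, so edges among them do not affect this slot.
* If $|S|\ge a$, choose $a$ nodes of $S$ as *hubs*, and join them into a clique. Join every other free node to one hub, with at most $a$ nodes per hub. Remove the hubs from the free set. The slot is now busy at every free node, so further edges among free nodes do not affect it.

All new edges lie inside $F_j$, so the invariant is preserved. A node gains at most one edge per slot while it stays free, and fewer than $2a$ edges when it becomes a hub. All degrees are therefore below $3a\le k$.

Let $I$ be the output on $G_T$. We have $|F_T|\ge a^2-Ta$, and the nodes of $F_T$ are adjacent only to hubs. The set $I$ contains at most one hub from each slot, and each hub has at most $a$ neighbors in $F_T$. So at least $a^2-2Ta\ge a\ge2$ nodes of $F_T$ have no neighbor in $I$. By maximality, they belong to $I$.

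Add an edge between two of them. The maximum degree is still at most $k$. By the invariant, the output is still $I$, which is no longer independent. This is a contradiction. ∎

## 8 Conclusions

With symmetric links, bit-mixing achieves constant medium utilization with no randomness and no failures. At polynomial degree it matches the best possible randomized protocol up to a constant factor, even when the neighbors are initially unknown. For MIS, in contrast, determinism costs a factor of about $k$.

Three limitations remain. For $k=N^{o(1)}$, our setup is optimal only up to a polylogarithmic factor, and we do not know whether $O(k\log N)+\mathrm{polylog}\,N$ slots suffice. The constant in Theorem 2 grows very quickly as $\theta\to0$. Finally, the hardcoded tables come from existence arguments, so explicit versions with the same parameters remain to be found.
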